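# Hole-free ferromagnetism in Mn doped GaAs due to a substitutional-interstitial network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahadevan and Zunger found that an interstitial Mn (Mn$_i$) aligns the spins of two substitutional Mn (Mn$_{Ga}$) in a neutral three-atom complex. We ask whether interstitials can align all the Mn$_{Ga}$ of a crystal without holes, and answer within the Heisenberg model. With the close Mn$_{Ga}$-Mn$_i$ contacts of that complex and non-adjacent interstitials, they cannot. Above a sharp exchange ratio of 1/3, which GaAs exceeds, the trimer is the only finite or periodic neutral complex that stays aligned. With linear Mn$_{Ga}$-As-Mn$_i$ contacts, they can. We construct a fully compensated crystal, Ga$_{58}$Mn$_9$As$_{64}$, whose ground state has the full trimer moment of 5 $\mu_B$ per three Mn. For classical spins we prove $k_BT_C\ge0.3J'$, where $J'$ is the exchange energy of the contact. An estimate of $J'$ from published total energies puts this bound near 300 K.

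## I. Introduction

In GaAs, Mn$_{Ga}$ (S) is a single acceptor and Mn$_i$ (I) is a double donor, so the composition S$_2$I has no carriers. Mahadevan and Zunger [1] found that the two S spins of the neutral S-I-S complex are nevertheless parallel, because both couple antiferromagnetically to I. They proposed such complexes as a second source of ferromagnetism. Their hole-free result, however, concerns one cluster at zero temperature, and their coupling to distant Mn requires a hole. Other work has treated Mn$_i$ mainly as a defect that removes holes and cancels a neighbouring moment [2-4].

The closest work on carrier-free order is by Kuzian *et al.* [5]. They proposed superstructures of antiferromagnetically coupled impurities that are ferrimagnetic by the Lieb-Mattis theorem [6], and estimated transition temperatures from high-temperature series. We use their design principle. We require in addition that the Mn atoms compensate one another and that all S spins be parallel, and we prove a bound on $T_C$. We find the following:

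(i) The energies of Ref. [1] give a ratio $\kappa\approx0.37$ of S-S to S-I exchange. For $\kappa>1/3$, the trimer's alignment extends to no larger neutral complex, finite or periodic, made of close pairs and non-adjacent interstitials. The value 1/3 is sharp.

(ii) The obstruction disappears when S and I face each other across an As atom. Such pairs form a neutral three-dimensional network in which every exchange bond involves an interstitial. Its exact quantum ground state has 5 $\mu_B$ per S$_2$I.

(iii) For classical spins, this network has a spontaneous moment of at least 0.78 $\mu_B$ per S$_2$I at $k_BT=0.3J'$. No mean-field or spin-wave approximation is made.

## II. Method of Calculation

*Sites:* Lengths are in units of $a/2$, where $a$ is the cubic lattice constant. Integer points with odd coordinate sum are cation sites. Those with even sum are the As-coordinated interstitial sites. An interstitial at $y$ has As neighbours at $y+\tau_j/2$, where

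$$\tau_1=(1,1,1),\quad\tau_2=(1,-1,-1),\quad\tau_3=(-1,1,-1),\quad\tau_4=(-1,-1,1).$$

A *close pair* is an S and an I at distance 1. An *open pair* is an I at $y$ and an S at $y+\tau_j$.

*Spin model:* Under full compensation every Mn is $d^5$ and carries 5 $\mu_B$. For unit vectors $\mathbf e_i$ along the moments we take

$$H=J\sum_{\rm close}\mathbf e_i\cdot\mathbf e_j+K\sum_{\text{S-S at }\sqrt2}\mathbf e_i\cdot\mathbf e_j+J'\sum_{\rm open}\mathbf e_i\cdot\mathbf e_j,\qquad J,K,J'>0.\tag{1}$$

In all structures below, Eq. (1) includes every Mn pair closer than $a$. We put $\sigma_i=\mathbf e_i$ on S and $\sigma_i=-\mathbf e_i$ on I. The *aligned state* has all $\sigma_i$ equal.

*Exchange energies:* In Ref. [1], the trimer configurations ↑↑↑ and ↑↓↓ lie 563 and 176 meV above ↑↓↑. These differences equal $4J$ and $2J-2K$, so

$$J=141\ \text{meV},\qquad K=53\ \text{meV},\qquad\kappa=K/J=0.375 .$$

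The separate calculation there for a hole-free S-S pair gives $K=54$ meV, which supports the pairwise form (1). The larger supercell of Ref. [1] gives $\kappa=0.362$.

Mašek and Máca [3] find antiparallel spins favoured by 172 meV for an open pair. In their cell, I also faces a periodic image of S at the same distance, with no As between them. Assigning the whole splitting to the As-bridged contact gives $J'\approx86$ meV. This is only an estimate. Their cell is not fully compensated, and they caution that density-functional exchange energies may be about four times too large. The proofs use only $J'>0$.

*Known results used:*

(A) Lieb-Mattis [6]: a connected bipartite quantum Heisenberg antiferromagnet of spins $s$ has ground-state spin $s|N_A-N_B|$.

(B) Lee-Yang [7]: the partition function of a finite classical Heisenberg ferromagnet in complex fields is nonzero if ${\rm Re}\,h_i^z>|h_i^x|+|h_i^y|$ at every site. By Hurwitz's theorem, the fields on a subset of sites may also be set to zero.

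(C) Griffiths [8]: an Ising ferromagnet in nonnegative fields has nonnegative magnetization at every site.

(D) Watson [9]: the average of $(1-\cos\theta_1\cos\theta_2\cos\theta_3)^{-1}$ over the three angles is $1.39320\ldots$

## III. Results

### A. Neutral complexes of close pairs

By a complex we mean a set of Mn atoms connected by close pairs, in which no two interstitials are at their nearest-neighbour distance $\sqrt2$. Each S then has at most two I neighbours, two S share at most one I, and there are no open pairs.

**Result 1.** *Let $\kappa>1/3$, and let the aligned state of a complex be a local minimum of (1). If the complex is finite and neutral, it is an S-I-S trimer. If it is infinite and periodic, with stability required in all large supercells, it is an unbranched chain with zero moment. For $\kappa<1/3$ both conclusions fail.*

*Proof.* Tilt each $\sigma_i$ by a small angle $\epsilon\theta_i$ about a common axis. To second order the energy changes by at most $J\epsilon^2B/2$, where

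$$B=\sum_I\Big[\sum_jx_{Ij}^2-\kappa\sum_{j\perp k}(x_{Ij}-x_{Ik})^2\Big],\qquad x_{Ij}=\theta_j-\theta_I.\tag{2}$$

Here $j$ runs over the $n_I$ neighbours of I, and $j\perp k$ over pairs of them at right angles. The omitted S-S bonds only lower the energy. Stability thus requires $B\ge0$ on the space $V$ of gradients, which has dimension $N_S+N_I-1$. Since $B$ decreases with $\kappa$, we may assume $1/3<\kappa<1/2$.

Regard $B$ as a form in all $E=\sum_In_I$ bond variables. It has one block $1-\kappa\Lambda_I$ per interstitial, where $\Lambda_I$ is the Laplacian of the right-angle graph. If the $n$ neighbours occupy $r$ axes, $\Lambda_I$ has eigenvalues $0$ (once), $n$ ($r-1$ times) and $n-2$ ($n-r$ times). So $B$ is nondegenerate, and each eigenvalue $\ge3$ gives one negative direction. Table I lists their number $\nu$.

**Table I.** Negative directions at one interstitial.

| $n$ | 1 | 2 | 3, planar | 3, other | 4, square | 4, other | 5 | 6 |
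|---|---|---|---|---|---|---|---|---|
| $\nu$ | 0 | 0 | 1 | 2 | 1 | 2 | 4 | 5 |
| $\nu+1-n/2$ | 1/2 | 0 | 1/2 | 3/2 | 0 | 1 | 5/2 | 3 |
| $\nu+3-n$ | 2 | 1 | 1 | 2 | 0 | 1 | 2 | 2 |

Suppose $B$ is positive definite on a $p$-dimensional space that is $B$-orthogonal to $V$. Then $B\ge0$ on the direct sum of the two spaces, so $N_S+N_I-1+p\le E-\sum_I\nu_I$. If $\ell$ of the S atoms have only one I neighbour, then $2N_S=E+\ell$. Hence

$$\sum_I\Big(\nu_I+1-\frac{n_I}2\Big)+\frac\ell2+p\le1.\tag{3}$$

*Finite complexes.* Neutrality, $N_S=2N_I$, gives $\ell=\sum_I(4-n_I)$. Equation (3) with $p=0$ becomes $\sum_I(\nu_I+3-n_I)\le1$. So at most one I is not square.

If $N_I\ge2$, a generic linear function has its maximum and minimum on two different interstitials, and one of these is square. Its two outward S neighbours are at right angles and touch no other I. Tilting only these two, with $\theta=+1$ and $-1$, gives $B=2-6\kappa<0$. Hence $N_I=1$.

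*Periodic complexes.* Applied to large supercells, Eq. (3) forces $\ell=0$ and forces every I to be twofold coordinated or square. If squares occur, bonds outnumber atoms in each cell, so the infinite complex contains a finite ring.

Let $j$ be the unit current around this ring and put $x=B^{-1}j$. Then $x$ is $B$-orthogonal to $V$, and $B(x)=j\cdot B^{-1}j$ is a sum over the interstitials on the ring. A twofold I contributes a positive amount, because its block is positive definite. A square crossed straight contributes $2/(1-2\kappa)$. A square at which the ring turns contributes

$$\frac1{1-2\kappa}-\frac1{4\kappa-1}>0 .$$

Two disjoint translates of the ring therefore give $p=2$, contradicting (3). Every atom is thus twofold coordinated, and $N_S=N_I$.

*Sharpness.* Put I at $(2k,0,0)$ and S at $(2k+1,0,0)$ and $(2k,1,0)$, with $k$ in any interval of integers. This comb is neutral, has $n_I\le3$, and has no S-S bonds beyond those in (2). Its energy above the aligned state is exactly $J/2$ times the sum of $B$ over the three components of $\sigma$. For $\kappa<1/3$ all blocks are positive definite, so the aligned state is the ground state. ∎

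Result 1 does not exclude canted or partly reversed states with a smaller moment. It shows that full alignment is defeated by the S-S bonds that close pairs bring with them.

### B. A neutral network of open pairs

Place I at all signed permutations of $(0,2,4)$, repeated by the translations $(8,0,0)$, $(0,8,0)$ and $(4,4,4)$. Place S at $y+\tau_j$ for every such site $y$ and every $j$.

The interstitials form the connected, fourfold coordinated sodalite net, whose sites are all equivalent. The neighbours of $(0,2,4)$ are displaced from it by

$$\tau_1-\tau_2,\qquad\tau_2-\tau_3,\qquad\tau_3-\tau_4,\qquad\tau_4-\tau_1 .$$

The same holds at every I up to relabelling. Each S is therefore shared by exactly two I, and each edge of the net carries one S.

A cube of side 8 contains 256 cation sites, 24 S and 12 I. The crystal is thus fully compensated, with formula Ga$_{58}$Mn$_9$As$_{64}$ and 9.4% Mn$_{Ga}$. All Mn atoms lie on a diamond lattice with bonds $\tau_j$, so any two that do not form an open pair are at least $\sqrt2\,a\approx8$ Å apart.

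Only $J'$ survives in Eq. (1), and the classical ground state is aligned. For quantum spins 5/2, (A) gives total spin $\frac52(N_S-N_I)$, or **5 $\mu_B$ per S$_2$I**.

### C. Ferromagnetism of the network at finite temperature

**Result 2.** *At $k_BT=0.3J'$, the classical model (1) on this network has a translation-invariant zero-field Gibbs state with a net moment of at least 0.78 $\mu_B$ per S$_2$I. Hence the Curie temperature, defined as the supremum of temperatures with a spontaneous moment, satisfies $k_BT_C\ge0.3J'$.*

The proof occupies this subsection and the next. It follows the infrared-bound strategy of Fröhlich, Simon and Spencer [10], which Han [11] has extended to a class of positive-definite bond weights on the cubic lattice. Here we need explicit constants. We also need six families of diagonal mirrors, which we handle with different supercells, as Frank and Lieb did for the honeycomb lattice [12]. Reflection positivity of limit states in diagonal planes is also used in Ref. [13].

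*Eliminating the substitutional spins.* In the variables $\sigma$ the model is a ferromagnet with coupling $b=J'/k_BT$. Integrating out an S spin leaves, up to a constant, the positive edge weight

$$t(\sigma,\sigma')=\sum_l(2l+1)a_lP_l(\sigma\cdot\sigma'),\qquad a_l=\big[i_l(b)/i_0(b)\big]^2,$$

where $i_l$ is the modified spherical Bessel function. As an operator on the sphere, $t$ has eigenvalue $a_l>0$ at angular momentum $l$. Define

$$\rho_l=\frac{i_{l+1}(b)}{i_l(b)},\qquad\phi_l=\rho_l^{-2}-\rho_l^2,\qquad\gamma_l=\frac{(l+1)\phi_l-l\phi_{l-1}}{2l+1}.$$

Let $\Gamma$ be any number with

$$\sum_{l\ge1}(2l+1)\,a_l\max(\gamma_l-\Gamma,0)\le\Gamma-\gamma_0.\tag{4}$$

*The equilibrium state.* Apply an auxiliary field $h>0$ along $z$ to the $\sigma$ of the interstitials. The state then has an infinite-volume limit that does not depend on the shape of the periodic supercells. We recall the argument, which is due to Ref. [14].

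Let $h$ be complex, and add finitely many plane-wave fields with small complex amplitudes. By (B), $N^{-1}\ln Z$ is analytic in these variables on a domain independent of the supercell. Its real part is locally bounded above, and its value at a real point is bounded. It is therefore locally bounded.

Cauchy's estimates now bound the Fourier transforms of all truncated correlations, and hence the correlations themselves, locally uniformly in ${\rm Re}\,h>0$. At large real $h$ the Gibbs state is unique by Dobrushin's criterion. Vitali's theorem gives a common limit for every $h>0$.

This limit has all the symmetries of the net, so $\langle\sigma_y\rangle=m\hat z$ at every I, with $m\ge0$. The truncated correlation $U_{yy'}=\langle\sigma_y\cdot\sigma_{y'}\rangle-m^2$ is a bounded operator.

*One mirror.* The planes $y_\mu\pm y_\nu\in8\mathbb Z$, $\mu\ne\nu$, form six parallel families of mirrors of the net. No I lies on a mirror. Every edge is bisected at right angles by exactly one mirror and crosses no other.

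For a finitely supported real function $f$ on the oriented edges $e=(u,v)$, put

$$X(f)=\sum_ef_e(\sigma_u-\sigma_v),\qquad q(f)=\langle|X(f)|^2\rangle-\Gamma\|f\|^2 .$$

A mirror $\vartheta$ splits $f$ into left, crossing and right parts, $f=f_-+f_0+f_+$. Let $f^\pm=f_\pm+\vartheta f_\pm$. We claim that

$$q(f)\le\tfrac12\big[q(f^-)+q(f^+)\big].\tag{5}$$

It suffices to prove this in large supercells adapted to the mirror. For the plane $y_1=y_2$, take periods $8n(1,-1,0)$, $8n(1,1,0)$ and $8n(0,0,1)$. The cell then splits into two mirror-image halves, coupled by the operator $\mathcal T=\bigotimes t$ over the crossing edges.

Put $D=X(f_-)-\vartheta X(f_+)$. Write $X(f_0)=Y-\vartheta Y$, where $Y$ involves the left ends of the crossing edges. On expanding the squares, (5) becomes

$$-\langle D\cdot\vartheta D\rangle+2\langle D\cdot X(f_0)\rangle+\langle|X(f_0)|^2\rangle\le\Gamma\|f_0\|^2.\tag{6}$$

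Fix one spin component. Let $\psi>0$ be the Boltzmann weight of the left half, integrated over all spins except the ends of the crossing edges, and normalized so that $(\psi,\mathcal T\psi)=1$. Let $\eta$ be the same integral with $D$ inserted. This component contributes to the left side of (6)

$$-(\eta,\mathcal T\eta)+2(\eta,[Y,\mathcal T]\psi)+(\psi,[Y,[Y,\mathcal T]]\psi)\le\big(\psi,(\mathcal TY\mathcal T^{-1}Y\mathcal T-Y\mathcal TY)\psi\big).$$

The inequality follows by completing the square in $\eta$. The operator $\mathcal T^{-1/2}Y\mathcal T$ is bounded, because $\sigma$ changes $l$ by one and $a_l^2/a_{l\pm1}$ is bounded.

On the right, two different edges $e,e'$ give $f_ef_{e'}[(t\sigma)\otimes(\sigma t)-(\sigma t)\otimes(t\sigma)]$. This cancels against the term with $e$ and $e'$ exchanged. After summing over components, a single edge gives $f_e^2$ times

$$\sum_\alpha\big(t\sigma^\alpha t^{-1}\sigma^\alpha t-\sigma^\alpha t\sigma^\alpha\big).$$

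Multiplication by $\sigma$ takes $l$ to $l+1$ with weight $(l+1)/(2l+1)$, and to $l-1$ with weight $l/(2l+1)$. This operator therefore has eigenvalues $a_l\gamma_l$.

The edge thus contributes $f_e^2\sum_lp_l\gamma_l$, where $p_l\ge0$ is the part of $(\psi,\mathcal T\psi)=1$ with angular momentum $l$ on that edge. Since $P_l\le1$ and all other weights are positive, $p_l\le(2l+1)a_lp_0$. Equation (4) then gives $\sum_lp_l\gamma_l\le\Gamma$. This proves (6), and hence (5).

*All mirrors.* We next show that $q\le0$. The number $\lambda=\sup_fq(f)/\|f\|^2$ is finite, because $U$ is bounded and $\langle X(f)\rangle=0$. Suppose $\lambda>0$, and put $d(f)=\lambda\|f\|^2-q(f)\ge0$. Equation (5) gives

$$d(f)\ge\tfrac12\big[d(f^-)+d(f^+)\big]+\lambda\|f_0\|^2.\tag{7}$$

Given $f$, choose a family of mirrors whose edges carry a part $w\ge\|f\|^2/6$ of $\|f\|^2$. Among the mirrors of this family that carry weight, take a median one. Replace $f$ by $f^-$ or $f^+$ with equal probability, and repeat with the same family.

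The number of weighted mirrors never increases, and it decreases with probability at least 1/2 at each step. It therefore reaches zero almost surely. The weight on each mirror is a copy of one of the original weights, so the family's total weight stays bounded and its expectation tends to zero.

Each step lowers this expectation by the expected value of $\|f_0\|^2$. Iterating (7) thus gives $d(f)\ge\lambda w\ge\lambda\|f\|^2/6$ for every $f$, which contradicts the definition of $\lambda$. Hence $q\le0$.

Taking $f$ to be a gradient gives $\Delta U\Delta\le\Gamma\Delta$, where $\Delta=4-A$ and $A$ is the adjacency matrix of the net. The $6\times6$ Bloch matrices therefore obey $U(k)\le\Gamma\Delta(k)^{-1}$ almost everywhere. Since $U$ is bounded, it has no singular part. Averaging over $k$, denoted by a bar, we obtain

$$1-m^2\le\Gamma W,\qquad W=\tfrac16\,\overline{{\rm Tr}\,\Delta(k)^{-1}},\tag{8}$$

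for every $h>0$.

### D. Curie temperature and net moment

*The constant $\Gamma$.* Take $b=10/3$. The relations $\rho_0=\coth b-1/b$ and $1/\rho_l=(2l+3)/b+\rho_{l+1}$ give Table II.

**Table II.** Terms of Eq. (4) for $b=10/3$ and $\Gamma=1.9$.

| $l$ | $\rho_l$ | $a_l$ | $\gamma_l$ | term in (4) |
|---|---|---|---|---|
| 0 | 0.70255 | 1 | 1.532 | – |
| 1 | 0.52339 | 0.49357 | 1.740 | 0 |
| 2 | 0.41062 | 0.13521 | 2.107 | <0.140 |
| 3 | 0.33532 | 0.02280 | 2.548 | <0.104 |
| 4 | 0.28224 | 0.00256 | 3.027 | <0.027 |

For $l\ge5$ we use $0.3(2l+3)\le1/\rho_l\le0.3(2l+3)+1$. Each term is then at most $(l+1)a_l[0.3(2l+3)+1]^2$. This bound is below 0.030 at $l=5$ and falls by more than a factor of ten at each step. The sum in (4) is therefore below 0.31, while $\Gamma-\gamma_0>0.36$. So $\Gamma=1.9$ is admissible.

*The constant $W$.* Each I has exactly one coordinate equal to 2 modulo 4, and lies on a line of interstitials of spacing 4 along that axis. Each segment between consecutive sites crosses one perpendicular segment at its midpoint. The edges of the net join the ends of crossing segments.

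Let $R$ sum a function over the two ends of a segment, and let $P$ exchange crossing segments. Then $A=R^\dagger PR$. There are two classes of segments per axis, and $RR^\dagger=2(1+C)$, where $C$ exchanges the two classes along axis $\mu$ with amplitude $c_\mu=\cos4k_\mu$.

The links of $P$ and $C$ alternate around a hexagon. Expanding the determinant gives

$$\chi(z)=\det\big(z-\tfrac12A\big)=(z^2-1)^3-(z^2-1)\sum_\mu c_\mu^2-\sum_{\mu<\nu}c_\mu^2c_\nu^2+c^2-2z^3c,$$

where $c=c_1c_2c_3$. Thus $W=\overline F$ with $F=\chi'(2)/[12\chi(2)]$.

Put $s_\mu=1-c_\mu^2$, $\xi=s_1s_2s_3$ and $\delta=s_1s_2+s_2s_3+s_3s_1-\xi\ge2\xi$. Then

$$\chi(2)=4(1-c)(5+c)+4\delta-\xi,\qquad F=\frac{25-6c-c^2+\delta}{3\chi(2)} .$$

Setting $\delta=\xi=0$ in $F$ gives

$$F_0=\frac1{4(1-c)}+\frac1{12}+\frac5{12(5+c)}\ge\frac5{16}.$$

Since $\sum_\mu c_\mu^2\ge3|c|$, we also have $\chi(2)=28-4\sum_\mu c_\mu^2-\xi-16c\le32$. Hence

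$$F_0-F=\frac{3F_0(4\delta-\xi)-\delta}{3\chi(2)}\ge\frac1{96}\Big[\frac{15}{16}(4\delta-\xi)-\delta\Big].$$

The required averages are $\overline\delta=5/8$, $\overline\xi=\overline{c^2}=1/8$, and

$$\overline{(5+c)^{-1}}=\overline{5/(25-c^2)}\le\tfrac15\big(1+\tfrac1{192}\big).$$

With (D) they give $W\le0.5155-0.0166<1/2$. Equation (8) now yields $m^2\ge0.05$.

*The net moment.* The S and I moments are opposed, so we must show that they do not cancel. Let $u$ be the sum of $\sigma$ on the two I neighbours of an S atom. Its magnetization is

$$m_S=\big\langle u^z\,\mathcal L(b|u|)/|u|\big\rangle,\qquad\mathcal L(x)=\coth x-1/x .$$

By concavity, $\mathcal L(b|u|)/|u|\ge\mathcal L(2b)/2$.

We also have $\langle g(|u|)u^z\rangle\ge0$ for every $g\ge0$. To see this, work in a finite cell and treat the field direction as one more ferromagnetically coupled spin. Fix the two I spins, both of which have a nonnegative component along $u$. Fix every other spin except for the sign of its component along $u$. These signs form an Ising ferromagnet in nonnegative fields, so (C) applies to the extra spin.

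It follows that $m_S\ge\mathcal L(2b)\,m\ge0.85\,m$. The moment per S$_2$I is therefore

$$5\mu_B\,(2m_S-m)\ge3.5\sqrt{0.05}\;\mu_B>0.78\,\mu_B .$$

This holds for every $h>0$. A subsequential limit $h\to0$ is a translation-invariant zero-field Gibbs state with the same bound, which proves Result 2. ∎

## IV. Summary

Within the Heisenberg model, the interstitial-mediated alignment found in Ref. [1] extends from one cluster at zero temperature to a bulk, fully compensated ferromagnet at finite temperature. Close pairs with non-adjacent interstitials cannot achieve this when $K/J>1/3$. Open pairs on the sodalite net can. They give 5 $\mu_B$ per three Mn in the quantum ground state, and $k_BT_C\ge0.3J'$ for classical spins. With the estimate $J'\approx86$ meV, the bound is 299 K.

The value in kelvin is only as reliable as $J'$, and it omits quantum corrections. We have not shown that this ordered arrangement can be grown, and the result does not apply to random alloys. The direct test would be a first-principles calculation of $J'$, the band gap and the structural stability of Ga$_{58}$Mn$_9$As$_{64}$.
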